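# A short proof of Stoffel's theorem on twisted supersymmetric field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffel showed that a gerbe with connection on an orbifold defines a twist for 1|1-dimensional Euclidean field theories, that twisted vector bundles define twisted theories, and that dimensional reduction recovers the twisted Chern character. We give a short proof. Dividing by an auxiliary twisted line bundle turns twisted bundles into ordinary ones. A single identity for these quotients then computes both the reduced twist and the reduced theory.

## 1. Introduction

The main theorem of [S] (Theorem 1.3) assigns a twist $T$ to a gerbe with connection on an orbifold $\mathfrak X$, and a $T$-twisted field theory $E_V$ to each twisted vector bundle $V$. It asserts that the composite

$$
\{\text{twisted bundles}\}\xrightarrow{E}1|1\text{-EFT}^{T}(\mathfrak X)\xrightarrow{\mathrm{red}}0|1\text{-EFT}^{T'}(\Lambda\mathfrak X)\longrightarrow H^{\mathrm{ev}}_{\mathrm{deloc}}(\mathfrak X,\alpha)\tag{1}
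$$

sends $V$ to the Chern character of $[V]\in K^\alpha(\mathfrak X)$. Here $\alpha$ is the Dixmier–Douady class and $T'$ is the reduction of $T$.

**Previous results.** The untwisted case on manifolds is due to Han [H] and Dumitrescu [D1, D2]. Untwisted equivariant versions are in [S2, BH]. Berwick-Evans [BE] treats constant superpaths in finite quotients, twisted by a group cocycle. Han and Mathai [HM] construct a twisted Bismut–Chern form on the loop space of a manifold. For the full theorem, the only proof I know is Stoffel's.

**What is new.** We prove the full theorem, with no compactness, torsion or global quotient hypothesis, and use only definitions from [S]. The main point is that, on the supercircles used for reduction, $T$ has local frames invariant under *all* isometries. In these frames the supersymmetry is just $d$, so no superconnection has to be computed.

| Task | Proof in [S] | Proof here |
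|---|---|---|
| Construct $T$ | Skeletons, common refinements, and a separate argument for cut points that cross (§§3.2, 4.1) | Transition rule (7) |
| Construct $E_V$ | Products over a skeleton, a diagram chase and induction (§6.1) | Formula (8) |
| Reduce $T$ | Classification of 0\|1-twists, Berezin integration with boundary, Deligne cocycles, and a step-by-step decomposition of rotations (§§2.1, 4.3, 5, App. A) | Invariant frames and identity (9) |
| Reduce $E_V$ | A further computation (§6.2) | The same identity (9) |

Stoffel works on a "globular" model of the bordism category and leaves its comparison with the unrestricted one informal. Section 6, which is not needed for his theorem, carries the construction over to the unrestricted category.

**Borrowed ideas.** Describing transgression by trivializations goes back to Brylinski [B]; see also Waldorf [W]. Orbifold transgression is due to Lupercio and Uribe [LU]. Holonomy of twisted bundles appears in [K, CJM], and descent of $\operatorname{Hom}(\ell,V)$ is used systematically in [BW]. Lemmas 1 and 3 are essentially Dumitrescu's, and we reprove them.

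## 2. Definitions and statement

Functions are complex-valued. Bundles have finite rank and a grading $W=W^0\oplus W^1$, preserved by connections and structure maps. Line bundles are even. We write $F_W$ for curvature.

### Gerbes and the Chern character

Present $\mathfrak X$ by a proper étale groupoid $\mathsf s,\mathsf t:X_1\rightrightarrows X_0$ on which the gerbe is given by:

- a line bundle $L\to X_1$ with connection;
- an associative parallel product $L_f\otimes L_g\cong L_{fg}$;
- a form $B\in\Omega^2(X_0)$ with $F_L=\mathsf t^*B-\mathsf s^*B$.

A twisted vector bundle is a bundle $V\to X_0$ with connection and a parallel, associative, unital action $m:L_f\otimes V_{\mathsf sf}\cong V_{\mathsf tf}$.

The inertia orbifold $\Lambda\mathfrak X$ has object manifold $\hat X_0=\{(x,g):g\in\operatorname{Aut}(x)\}$ and arrows $f:(x,g)\to(x',fgf^{-1})$. The lines $L_g$ form a line bundle $L'$ on it. An arrow $f$ acts by $c_f(e)=ueu^{-1}$, for any nonzero $u\in L_f$. The bundle $L'$ is flat, because $\mathsf s=\mathsf t$ on $\hat X_0$.

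The group $H_{\mathrm{deloc}}(\mathfrak X,\alpha)$ is the cohomology of the Tu–Xu complex [TX]

$$\bigl(\Omega^*(\Lambda\mathfrak X;L'),\ d_B=\nabla^{L'}+dB\wedge\bigr).$$

As in [S, App. B], the Chern character of $[V]$ is the class of

$$\operatorname{ch}(V)=\operatorname{str}\bigl(m_g^{-1}\exp(F_V-B)\bigr).\tag{2}$$

### Twisted bundles along a map

Let $\psi:M\to\mathfrak X$ be a map from a supermanifold. It has local lifts to $X_0$, and two lifts $x,x'$ are related on their overlap by a transition arrow $f$. A *twisted bundle on $M$* consists of a bundle $W_x$ for each lift, with associative unital isomorphisms $L_f\otimes W_x\cong W_{x'}$. Connections must make these isomorphisms parallel.

It suffices to give these data for a family of lifts covering $M$. In particular, a global lift $x$ determines a twisted line $\ell$ with $\ell_x$ trivial.

If $\ell$ is a twisted line, the factors $L_f$ cancel in

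$$W/\ell:=\operatorname{Hom}(\ell,W).$$

Thus $W/\ell$ is an ordinary bundle on $M$. Compatibly with connections,

$$W/\ell=(\ell'/\ell)\otimes(W/\ell').\tag{3}$$

### Bordisms

We follow [ST] and [S, §3]. Everything comes in families over a supermanifold $S$. A Euclidean family has charts in $S\times\mathbb R^{1|1}$ with transition maps in $G=\mathbb R^{1|1}\rtimes\mathbb Z/2$. This group is generated by left translations and the flip $\theta\mapsto-\theta$. It preserves the direction of $t$, and it preserves $D=\partial_\theta-\theta\partial_t$ up to sign.

An object $Y$ of $1|1\text{-EBord}(\mathfrak X)$ is, locally on $S$, a finite union of collars of $\{t=0\}\subset S\times\mathbb R^{1|1}$. It has sides $Y^\pm$ and a map to $\mathfrak X$. Only the identity and the flip preserve $\{t=0\}$, so each collar has a well-defined origin $y$. We call these origins the *points* of $Y$. A point is *positive* if $Y^+=\{t>0\}$ on its collar, and *negative* otherwise.

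A bordism $\Sigma:Y_0\to Y_1$ is a Euclidean family with a map $\psi$ to $\mathfrak X$, taken as a germ around its fibrewise compact core. Locally on $S$ it is a finite union of families of circles and arcs. Arcs may have length zero. In the direction of increasing $t$, arcs start at the positive points of $Y_1$ and the negative points of $Y_0$, and end at the remaining points. Composition glues along collars.

A *marking* of $Y$ is a twisted line $\ell_y$ at each point $y$. Let $\mathsf B$ be the bordism category with marked objects. Its isomorphisms include isomorphisms of markings, and nothing is chosen in the interior of a bordism.

Stoffel's twist and theory are defined on his globular category [S, §§3.3, 4, 6]. Its objects carry lifts of their cores to $X_0$, and its isomorphisms preserve these lifts. A lift determines a marking, so that category maps to $\mathsf B$. **It therefore suffices to work on $\mathsf B$.**

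A twist is a symmetric monoidal internal functor to algebras and bimodules. Ours sends every object to $\mathcal O_S$. Such a twist consists of line bundles $T(\Sigma)$ on $S$ with coherent isomorphisms

$$T(\Sigma')\otimes T(\Sigma)\cong T(\Sigma'\circ\Sigma),\qquad T(\Sigma)\otimes T(\Sigma')\cong T(\Sigma\sqcup\Sigma'),\qquad \mathcal O_S\cong T(\mathrm{id}_Y).$$

A $T$-twisted theory, with the variance of [S, §6.1], consists of bundles $E(Y)$ and maps

$$E(\Sigma):E(Y_1)\to T(\Sigma)\otimes E(Y_0)$$

respecting composition, disjoint union and identities. All data must be natural under isomorphisms and base change.

### Dimensional reduction

For a manifold $M$, let $\Pi TM=\operatorname{Map}(\mathbb R^{0|1},M)$, whose functions are the forms on $M$. Projection to $\mathbb R^{0|1}$ followed by evaluation gives

$$\phi:\Pi TM\times\mathbb R^{1|1}\to M,\qquad \phi^*h=h+\theta\,dh.\tag{4}$$

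The group $G$ acts on $\Pi TM$ through $G/\mathbb R=\operatorname{Isom}(\mathbb R^{0|1})$, and $\phi$ is invariant under the diagonal action. Substituting $\theta+\eta$ and $-\theta$ in (4) shows that odd translations are generated by $d$ and that the flip acts by parity (cf. [HKST]).

Put $K=\Pi TM\times(\mathbb R^{1|1}/\mathbb Z)$. A map $(x,g):M\to\hat X_0$ makes $K$ a family of supercircles over $\mathfrak X$. The lift on the covering space is $x\phi$, and the transition arrow from $t$ to $t+1$ is $g\phi$. The group $G$ acts on this family, and arrows of $\Lambda\mathfrak X$ induce isomorphisms of such families.

Taking $M=\hat X_0$, we see that $T(K)$ defines a $G$-equivariant line bundle on $\Pi T\Lambda\mathfrak X$, and $E(K)$ an invariant section. If $\mathbb R\subset G$ acts trivially, the resulting $G/\mathbb R$-equivariant bundle is the *reduction* $T'$. Then $0|1\text{-EFT}^{T'}(\Lambda\mathfrak X)$ is its set of invariant sections, and $\operatorname{red}E=E(K)$. This is the definition of [S, §§2, 5.1].

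Finally, $T_\alpha$ denotes the pullback of $L'$ to $\Pi T\Lambda\mathfrak X$, with odd translations generated by $d_B$ and the flip acting by parity.

> **Theorem (Stoffel).** Let $\mathfrak X$ be any orbifold, equipped with any gerbe with connection.
>
> **(a)** The gerbe determines a twist $T$. Each twisted vector bundle $V$ determines a $T$-twisted theory $E_V$.
>
> **(b)** The reduction $T'$ exists, and there is a canonical isomorphism $\Phi:T'\to T_\alpha$. It identifies $T'$-twisted theories with even $d_B$-closed forms, and their concordance classes with $H^{\mathrm{ev}}_{\mathrm{deloc}}(\mathfrak X,\alpha)$.
>
> **(c)** $\Phi(\operatorname{red}E_V)=\operatorname{ch}(V)$ as differential forms. In particular, (1) is the Chern character.

## 3. Ordinary bundles

A *$D$-connection* on a bundle over a Euclidean family is an odd operator $\nabla_D$, given in each chart, such that

$$\nabla_D(hw)=(Dh)w+(-1)^{|h|}h\nabla_Dw,\qquad \nabla_{-D}=-\nabla_D.$$

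Every connection restricts to one. A section is *parallel* if $\nabla_Dw=0$.

**Lemma 1.** *Let $W$ have a $D$-connection and let $y$ be a section of the family. Evaluation identifies germs of parallel sections along $y$ with $W_y=y^*W$. These germs continue uniquely along the fibres.*

*Proof.* Work locally on $S$, in a chart with origin $y$ in which $W$ is trivial. Write $\nabla_D=D+a+\theta b$ and $w=w_0+\theta w_1$. Here $a,b,w_0,w_1$ do not involve $\theta$, and the matrix $a$ has odd entries. Then

$$\nabla_Dw=(w_1+aw_0)-\theta(\dot w_0+aw_1-bw_0).$$

So $w$ is parallel exactly when

$$w_1=-aw_0,\qquad \dot w_0=(b+a^2)w_0.\tag{5}$$

After expansion in the odd coordinates of $S$, this is a linear ODE with smooth parameters. Its value at any one time determines a unique solution on the whole interval. ∎

Continuation along an arc from $y$ to $y'$ defines an isomorphism $W_y\to W_{y'}$, called *transport*. By uniqueness, transport respects concatenation, tensor products, isometries and base change.

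For a bundle $W$ on an object $Y$, put

$$Z(Y,W)=\bigotimes_{y\text{ positive}}W_y\ \otimes\bigotimes_{y\text{ negative}}W_y^*.$$

Now let $W$ have a $D$-connection on $\Sigma:Y_0\to Y_1$. Each arc contributes its transport, an even element of $W_{\rm end}\otimes W_{\rm start}^*$. Each circle contributes the supertrace of its holonomy. This does not depend on the base point, since moving that point conjugates the holonomy. The tensor product of all contributions is a map

$$Z(\Sigma,W):Z(Y_1,W)\to Z(Y_0,W).$$

These constructions are canonical locally on $S$, so they are defined globally.

**Lemma 2.** *$Z$ is natural and respects gluing, disjoint union and identities. Let $N$ be a line bundle with $D$-connection on $\Sigma$, trivialized at the points of $Y_0$ and $Y_1$. Then $Z(\Sigma,N)$ is an invertible even function on $S$, and*

$$Z(\Sigma,N\otimes W)=Z(\Sigma,N)\,Z(\Sigma,W).\tag{6}$$

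*Proof.* Composing two maps $Z$ contracts $W_y^*$ with $W_y$ at each gluing point, where one arc ends and another starts. Along a chain of arcs this composes the transports. Around a cycle it gives the supertrace of their composite. These are the contributions of the glued bordism. Naturality, disjoint unions and identities are immediate from the definition.

On each arc or circle, $N$ contributes an invertible even scalar. Tensoring with $N$ multiplies the contribution of $W$ by that scalar, which gives (6). ∎

**Lemma 3.** *Let $N\to M$ be a bundle with connection and a parallel automorphism $\gamma$. Let $N_K$ be the bundle on $K$ obtained from $\phi^*N$ by identifying the fibre at $t$ with the fibre at $t+1$ through $\gamma$. Then*

$$Z(K,N_K)=\operatorname{str}(\gamma^{-1}\exp F_N).$$

*Proof.* Locally write the connection as $d+A$, with $A=\sum A_i\,dz^i$. By (4) and the chain rule, its pullback has

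$$\nabla_D=D+\sum_i dz^i\,(A_i+\theta\,dA_i)=D+A+\theta\,dA.$$

So (5) reads $\dot w_0=(dA+A^2)w_0=F_Nw_0$. Transport from $(0,0)$ to $(1,0)$ is $\exp F_N$, and $\gamma^{-1}$ returns us to the initial fibre. ∎

## 4. Proof of (a)

A *trivialization* of a bordism $\Sigma$ in $\mathsf B$ is a twisted line $\ell$ with $D$-connection on $\Sigma$, identified with the marking at each point of $Y_0$ and $Y_1$.

**Lemma 4.** *Trivializations exist locally on $S$.*

*Proof.* Shrink $S$ and the collars so that the underlying manifold $|\Sigma|$ is the product of a ball and a 1-manifold. The sheaf $\mathcal O_{\rm ev}$ is fine, so the exponential sequence gives

$$H^2(|\Sigma|,\mathcal O_{\rm ev}^\times)=H^3(|\Sigma|,\mathbb Z)=0.$$

Choose a good cover with lifts of $\psi$, transition arrows $f_{ij}$, and frames $e_{ij}$ of $L_{f_{ij}}$. The ratios $e_{ij}e_{jk}/e_{ik}$ form a 2-cocycle. After refining and rescaling we may therefore assume $e_{ij}e_{jk}=e_{ik}$. The trivial line bundles, with each $e_{ij}$ acting as $1$, now form a twisted line $\ell$.

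Connections on $\ell$ exist on the domain of each lift, and a partition of unity patches them. At a boundary point $y$, the quotient of $y^*\ell$ by the marking is a line bundle on $S$. Trivializing it locally gives the required identification. ∎

### The twist

Define $T(\Sigma)$ to be the line bundle on $S$ with one local frame $[\ell]$ for each local trivialization, and with transition rule

$$\boxed{[\ell']=Z(\Sigma,\ell'/\ell)\,[\ell].}\tag{7}$$

The line $\ell'/\ell$ is trivialized at the boundary points, so the coefficient is an invertible even function. Equations (3) and (6) give the cocycle condition. Isomorphic trivializations give the same frame. Trivializations pull back under isomorphisms and base change, and $Z$ is natural, so $T$ is a fibred functor.

Let $\ell,\ell'$ trivialize composable bordisms $\Sigma,\Sigma'$. They are identified at the points of the common object, through its marking. By Lemma 1 applied to $\ell'/\ell$, this identification extends uniquely to a parallel isomorphism over the collar. Hence they glue to a trivialization $\ell'\cup\ell$ of $\Sigma'\circ\Sigma$. Define the structure maps of $T$ by

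$$[\ell']\otimes[\ell]\mapsto[\ell'\cup\ell],\qquad [\ell]\otimes[\ell']\mapsto[\ell\sqcup\ell'],\qquad 1\mapsto[\ell_{\rm id}].$$

Here $\ell_{\rm id}$ is a trivialization of $\mathrm{id}_Y$ with the same identification at both ends. It is unique up to isomorphism by Lemma 1. The first two maps respect (7), because $Z$ is multiplicative under gluing and disjoint union.

It remains to check naturality and coherence of these maps, which can be done on frames. The two routes around any such diagram give trivializations of one bordism, glued from the same pieces by the same identifications. (A piece $\ell_{\rm id}$ is absorbed by its neighbour.) These trivializations are isomorphic, so their frames agree. Thus $T$ is a twist.

The construction uses only twisted lines and their quotients, so it does not depend on the presentation of the gerbe.

### The theory

On a Euclidean family, let $\sigma$ be the flat sign line of the double cover $\{\pm D\}$. Put

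$$V_\Sigma=\psi^*V^0\oplus(\psi^*V^1\otimes\sigma),$$

and define $V_Y$ likewise. The factor $\sigma$ only serves to make the flip act by the grading involution, as the spin-statistics convention of [S] requires. Writing $\ell_Y$ for the marking, define

$$\boxed{E_V(Y)=Z(Y,V_Y/\ell_Y),\qquad E_V(\Sigma)=[\ell]\otimes Z(\Sigma,V_\Sigma/\ell).}\tag{8}$$

By (7), (6) and (3),

$$[\ell']\otimes Z(\Sigma,V_\Sigma/\ell')=[\ell]\otimes Z(\Sigma,\ell'/\ell)\,Z(\Sigma,V_\Sigma/\ell')=[\ell]\otimes Z(\Sigma,V_\Sigma/\ell).$$

So $E_V(\Sigma)$ is independent of $\ell$ and is defined on all of $S$. In the frames $[\ell'\cup\ell]$, $[\ell\sqcup\ell']$ and $[\ell_{\rm id}]$, the axioms of a twisted theory are exactly the properties of $Z$ in Lemma 2. Formula (8) is also natural in $V$. This proves (a). ∎

## 5. Proof of (b) and (c)

Fix $(x,g):M\to\hat X_0$ and the associated family $K$. Call a bundle $W\to M$ with connection a *module* if it is equipped with a parallel isomorphism $m:L_g\otimes W\to W$. A module has a Chern form

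$$\operatorname{ch}(W)=\operatorname{str}\bigl(m^{-1}\exp(F_W-x^*B)\bigr)\in\Omega^{\rm ev}(M;L_g).$$

It also defines a twisted bundle $W_K$ on $K$: take $\phi^*W$ on the covering space, and let $L_{g^n}=L_g^{\otimes n}$ act by iterating $m$. For $W=x^*V$ we recover (2) and the bundle $V_K$ of §4, since $\sigma$ is trivial on $K$.

A rank-one module $\lambda$ is the same as a line bundle with connection together with a parallel frame $e_\lambda$ of $L_g$, namely the element acting as the identity. Such modules exist locally, because $L_g$ is flat. The form

$$\operatorname{ch}(\lambda)=e_\lambda\exp(F_\lambda-x^*B)$$

is an even frame of $\Omega^*(M;L_g)$ over $\Omega^*(M)$. It is $d_B$-closed, because $e_\lambda$ is parallel and $dF_\lambda=0$.

### The key identity

For any module $W$, the ordinary bundle $N=W/\lambda$ has the parallel automorphism $\gamma$ given by the action of $e_\lambda$ on $W$. We have

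$$W_K/\lambda_K=N_K,\qquad m^{-1}=e_\lambda\otimes\gamma^{-1},\qquad F_N=F_W-F_\lambda.$$

The last two equations give $\operatorname{ch}(W)=\operatorname{str}(\gamma^{-1}\exp F_N)\operatorname{ch}(\lambda)$. By Lemma 3,

$$\boxed{\operatorname{ch}(W)=Z(K,W_K/\lambda_K)\,\operatorname{ch}(\lambda).}\tag{9}$$

### The isomorphism

Take $W=\lambda'$ of rank one in (9) and compare with (7). The frames $\operatorname{ch}(\lambda)$ and $[\lambda_K]$ have the same transition functions. Therefore

$$\Phi[\lambda_K]=\operatorname{ch}(\lambda)$$

defines an isomorphism from $T(K)$ to the pullback of $L_g$ to $\Pi TM$. It is natural in $M$.

Next let $f:(x,g)\to(x',g')$ be an $M$-family of arrows of $\Lambda\mathfrak X$. The induced isomorphism of supercircles carries $\lambda_K$ to $\lambda'_K$, where $\lambda'=L_f\otimes\lambda$ and $e_{\lambda'}=c_f(e_\lambda)$. This is the rule for changing the lift of a twisted line. The curving equation gives

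$$F_{\lambda'}-x'^*B=F_\lambda-x^*B,$$

so $\operatorname{ch}(\lambda')=c_f\operatorname{ch}(\lambda)$. Thus $\Phi$ is an isomorphism of line bundles on $\Pi T\Lambda\mathfrak X$.

### The action of isometries

The twisted line $\lambda_K$, including its connection and gluing map, is pulled back from $M$ along $\phi$. The map $\phi$ is $G$-invariant, and $G$ commutes with $t\mapsto t+1$. Hence $\lambda_K$ is $G$-equivariant, and **the frame $[\lambda_K]$ is $G$-invariant**.

It follows that $G$ acts on a local section $\omega[\lambda_K]$ through its action on the form $\omega$. In particular $\mathbb R$ acts trivially, so $T'$ exists. The flip acts by the parity of $\omega$, and odd translations are generated by $\omega[\lambda_K]\mapsto(d\omega)[\lambda_K]$.

On the other side, $\operatorname{ch}(\lambda)$ is even and closed, so

$$d_B\bigl(\omega\operatorname{ch}(\lambda)\bigr)=(d\omega)\operatorname{ch}(\lambda).$$

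Thus $\Phi:T'\to T_\alpha$ is equivariant, and invariant sections correspond exactly to even $d_B$-closed forms.

### Concordance

A concordance from $\omega_0$ to $\omega_1$ is accordingly an even $d_B$-closed form $\omega$ on $\Lambda\mathfrak X\times\mathbb R$ restricting to $\omega_r$ at $r=0,1$. Cartan's formula $d_B\iota_{\partial_r}+\iota_{\partial_r}d_B=\partial_r$ gives

$$\omega_1-\omega_0=d_B\int_0^1(\iota_{\partial_r}\omega)|_r\,dr.$$

Conversely, if $\omega_1-\omega_0=d_B\beta$, then $\omega_0+d_B(r\beta)$ is a concordance. This proves (b).

### The Chern character

Use the trivialization $\lambda_K$ in (8), and apply (9) to $W=x^*V$:

$$\Phi(\operatorname{red}E_V)=\Phi\bigl(Z(K,V_K/\lambda_K)\,[\lambda_K]\bigr)=Z(K,V_K/\lambda_K)\operatorname{ch}(\lambda)=\operatorname{ch}(V).$$

This proves (c), and completes the proof of the theorem. ∎

## 6. Complement: removing the markings

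The markings can be traded for nontrivial algebras on objects, by a standard Morita construction.

**Proposition.** *The theorem also holds on the unmarked category $1|1\text{-EBord}(\mathfrak X)$ in each of the following settings.*

1. *A twisted bundle $R$ of nowhere zero rank is fixed. The twist then takes values in bundles of finite matrix algebras.*
2. *The gerbe is arbitrary, and the target consists of sheaves of algebras whose stalks have local units, with bimodules that are unital for these local units.*

For connected $\mathfrak X$, the first case applies whenever a nonzero twisted bundle exists.

*Proof.* Markings exist locally on $S$, and any two are locally isomorphic. So a natural construction on $\mathsf B$ descends to the unmarked category if automorphisms of markings act trivially on it.

Such an automorphism is a family $u=(u_y)$ of invertible even functions. Put $\chi(u)=\prod u_y^{\pm1}$, with exponents the signs of the points. By (8), $u$ acts on $E_V(Y)$ by $\chi(u)^{-1}$. In (7), rescaling the markings contributes $u_{\rm end}/u_{\rm start}$ for each arc. So $(u_0,u_1)$ acts on $T(\Sigma)$ by $\chi(u_0)\chi(u_1)^{-1}$.

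At a positive point $y$, define $\mathcal O_S$-modules $P,P^\vee$ as follows.

1. Forget the grading of $R$. Take $P^\vee=R_y/\ell_y$, and let $P$ be its dual.
2. View $\ell_y$ as a line bundle on the étale cover $\pi:S\times_{\mathfrak X}X_0\to S$. Take the direct images with proper support $P=\pi_!\ell_y$ and $P^\vee=\pi_!\ell_y^*$, paired by summing over the fibre.

Interchange $P$ and $P^\vee$ at negative points, and tensor over all points to get $P(Y)$ and $P^\vee(Y)$. These commute with base change, and $u$ acts on them by $\chi(u)$ and $\chi(u)^{-1}$ respectively.

On stalks they are the finitely supported columns and rows on a nonempty index set. Hence $\bar T(Y)=P(Y)\otimes P^\vee(Y)$ is stalkwise an algebra of finitely supported matrices. Multiplication of rows by columns gives

$$P^\vee(Y)\otimes_{\bar T(Y)}P(Y)\cong\mathcal O_S.\tag{10}$$

Now set

$$\bar T(\Sigma)=P(Y_1)\otimes T(\Sigma)\otimes P^\vee(Y_0),\qquad \bar E_V(Y)=P(Y)\otimes E_V(Y),\qquad \bar E_V(\Sigma)=1\otimes E_V(\Sigma).$$

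By (10), adjacent factors $P^\vee$ and $P$ cancel in every composition. The structure maps and axioms are therefore inherited from $T$ and $E_V$. The characters $\chi$ cancel too, so $\bar T$ and $\bar E_V$ descend. Nothing changes on closed bordisms, so (b) and (c) still hold. ∎
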